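\documentclass{amsart}
\usepackage{amssymb,fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\Am}{\mathcal A^{\mathrm{mod}}}
\newcommand{\rr}{\mathfrak r}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Modified scattering for the mKdV without loss of regularity}
\author{Claude}
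\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which asymptotic profiles arise from small solutions of the modified Korteweg--de Vries equation and of its short-range perturbations. After an explicit nonlocal change of phase, the map from the data to the profile is a homeomorphism between neighborhoods of the origin in one and the same weighted space. For perturbations of order $p>\frac72$ this space is $H^{1,1}$; for $3<p\le\frac72$ it carries a weight at zero frequency. The profile itself loses exactly one logarithm of regularity. The proof does not use the scattering transform.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the behavior as $t\to+\infty$ of small real-valued solutions of
\begin{equation}\label{eq}
u_t+\tfrac13u_{xxx}=G(u)_x,\qquad u(0)=u_0,\qquad G(u)=\sigma u^3+F(u).
\end{equation}
Here $\sigma=\pm1$, and $F\in C^3(\R)$ is of short range: for some $p>3$,
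\begin{equation}\label{F}
|F^{(j)}(u)|\lesssim|u|^{p-j},\qquad |u|\le1,\quad 0\le j\le3 .
\end{equation}
The case $F=0$ is the mKdV.

For the mKdV, inverse scattering gives the asymptotics even for large data; see Deift and Zhou \cite{DZ93} and Chen and Liu \cite{CL,CL2}. Following \cite{DZ02}, Chen, Liu and Tian \cite{CLT} extended this approach to the defocusing equation with a small forcing $\varepsilon u^\ell$, $\ell>9$. The study of small solutions by PDE methods goes back to Hayashi and Naumkin \cite{HN99,HN01,HN06}. It was continued by Germain, Pusateri and Rousset \cite{GPR}, Harrop-Griffiths \cite{HG}, Correia, C\^ote and Vega \cite{CCV} and Stewart \cite{St}.

The closest earlier work is \cite{HG}. It shows that data of size $\epsilon$ in $H^{1,1}=H^1\cap\langle x\rangle^{-1}L^2$ have an asymptotic profile $W\in H^{1-C\epsilon^2,1}$, with a larger loss if $p<\frac72$. Conversely, it constructs a solution of the mKdV for each small real even profile with $C\epsilon^2$ more derivatives than $H^{1,1}$. The remarks in \cite{HG} predict that the true loss is logarithmic, and point out the gap between the two classes of profiles. Similar losses occur for the cubic Schr\"odinger equation \cite{IT,CQ}. We prove the prediction and close the gap.

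Let $S(t)$ be the Airy group, with symbol $e^{it\xi^3/3}$, and put
\[
\mu=\frac{3\sigma}{4\pi},\qquad \phi(t,x)=-\frac23t^{-\frac12}|x|^{\frac32}+\frac\pi4,\qquad \Lambda u=xu-tu_{xx}+3tG(u).
\]
For $0\le b<\frac12$, let $X_b$ consist of the real $u\in H^1$ for which $\hat u$ is locally absolutely continuous and
\[
\|u\|_{X_b}^2=\|u\|_{H^1}^2+\|\min(1,|\xi|)^b\,\partial_\xi\hat u\|_{L^2}^2<\infty .
\]
Thus $X_0=H^{1,1}\subset X_b$. For a real function $\nu$ on $(0,\infty)$ define
\begin{equation}\label{Psi}
\Psi[\nu](\xi)=2\int_0^\xi\frac{\nu(\xi)-\nu(\eta)}{\xi-\eta}\,d\eta-\vartheta(\nu(\xi)),\qquad \vartheta(\nu)=3\nu\log2-\arg\Gamma(1+i\nu).
\end{equation}

\begin{thm}\label{main}
Assume \eqref{F}, and let $0\le b<\frac12$ and $b>\frac72-p$. There are $\epsilon_0,c>0$ such that, if $\epsilon=\|u_0\|_{X_b}\le\epsilon_0$, the solution of \eqref{eq} is global, $S(-t)u\in C(\R;X_b)$, and the following hold for $t\ge1$, with $y=t^{-\frac13}x$.

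I) \emph{Asymptotics.} We have
\begin{equation}\label{decay}
|u|\lesssim\epsilon t^{-\frac13}\langle y\rangle^{-\frac14},\qquad |u_x|\lesssim\epsilon t^{-\frac23}\langle y\rangle^{\frac14},\qquad |u|\lesssim\epsilon t^{-\frac13}\langle y\rangle^{-\frac34}\ \text{ if } y\ge-1 .
\end{equation}
The function $t^{\frac13}u(t,t^{\frac13}y)$ converges locally uniformly to a solution of
\begin{equation}\label{PII}
Q''=yQ+3\sigma Q^3 .
\end{equation}
There is a unique profile $W\colon(0,\infty)\to\mathbb C$ such that, with $\nu=\mu|W|^2$ and $\gamma(t,\xi)=W(\xi)e^{i\nu(\xi)\log(t\xi^3)}$, for $t\xi^3\ge1$,
\begin{align}
e^{-it\xi^3/3}\hat u(t,\xi)&=\gamma(t,\xi)+O(\epsilon(t\xi^3)^{-c}),\label{asF}\\
(\pi t\xi)^{\frac12}u(t,x)&=\Re\big(e^{i\phi(t,x)}\gamma(t,\xi)\big)+O(\epsilon(t\xi^3)^{-c}),\qquad x=-t\xi^2.\label{asX}
\end{align}

II) \emph{Regularity of the profile.} The function $Z=We^{i\Psi[\nu]}$, extended by $Z(-\xi)=\overline{Z(\xi)}$, is the Fourier transform of an element $\cS(u_0)$ of $X_b$, and
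\begin{equation}\label{near}
\|\cS(u_0)-u_0\|_{X_b}\lesssim\epsilon^3 .
\end{equation}

III) \emph{Growth of the weighted energy.} We have $\|\min(1,|D|)^b\Lambda u(t)\|_{L^2}\lesssim\epsilon+\epsilon^3\log t$. If $b=0$, then
\[
\lim_{t\to\infty}\frac{\|\Lambda u(t)\|_{L^2}}{\log t}=\pi^{-\frac12}\|W\nu'\|_{L^2(0,\infty)},
\]
which is positive unless $u=0$.
\end{thm}

Since $|Z|=|W|$, the profile is recovered from $Z$ explicitly. Our second result says that part II is a complete description of the small profiles.

\begin{thm}\label{AC}
Let $B=\{\|u_0\|_{X_b}\le\epsilon_0\}$. The map $\cS\colon B\to X_b$ is a homeomorphism onto its image, and the image contains $\frac12B$. In particular, for each $z\in\frac12B$ exactly one solution with data in $B$ has the profile
\[
W=\hat z\,e^{-i\Psi[\mu|\hat z|^2]} .
\]
\end{thm}

To measure the loss for $W$ itself, write $W\in\mathcal W_s$ if $\log^{-s}(2+|D|)(\chi W)\in H^1$ for all $\chi\in C_0^\infty(0,\infty)$.

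\begin{cor}\label{logloss}
The profile of every $u_0\in B$ lies in $\mathcal W_1$, and $|W|^2\in H^1_\loc(0,\infty)$. There are arbitrarily small data whose profile lies in no $\mathcal W_s$ with $s<1$. There are also arbitrarily small compactly supported $W\in H^1(0,\infty)$ which are not the profile of any $u_0\in B$.
\end{cor}

Every $p>3$ is covered by some $b$, and $p>\frac72$ allows $b=0$. The relation between $b$ and $p$ cannot be relaxed in general, even for Schwartz data.

\begin{prop}\label{sharp}
Let $F(u)=|u|^p$, where $p\in(3,\frac72)$ lies outside a certain set with no accumulation point in $(3,\frac72]$. Let $u_0=\epsilon\varphi$, with $\varphi$ a real Schwartz function of integral $1$. For all small $\epsilon>0$ we have $\cS(u_0)\notin X_{\frac72-p}$, and in particular $\cS(u_0)\notin H^{1,1}$.
\end{prop}

\begin{rk}
For $b=0$, part I is contained in \cite{HG}, together with further bounds on the remainders. We reprove it because we need it in $X_b$, and we do not optimize $c$. When $F=0$ and $b=0$, a statement like part II can also be assembled from the Deift--Zhou formula \cite{DZ93,CL} and Zhou's bijectivity theorem \cite{Zhou}. The singular integral in \eqref{Psi} is modeled on the one in that formula. Our only input from the integrable theory is the connection formula for \eqref{PII}, which is also used in \cite{HG}. We do not treat large data, or the endpoint $(p,b)=(\frac72,0)$.
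\end{rk}

\begin{rk}
We will see that $W(0+)=Z(0)e^{i\vartheta(\nu(0))}$ with $Z(0)$ real. This number is not real unless it vanishes, which is why we regard $W$ as a function on the half-line.
\end{rk}

We finish the introduction with a sketch of the argument. The function $\Lambda u$, which we take from \cite{HN99,HG}, solves a linear equation with coefficient $G'(u)$. The plain energy estimate for that equation grows like $t^{C\epsilon^2}$, and this causes the losses in \cite{HG}. In \S\ref{s:lin} we replace it by a uniform estimate.

Consider a linear wave of frequency $N$ that starts at distance $\kappa/N$ from the origin, and let $\tau=tN^3$. While $\tau\ll\kappa$, it has not joined the part of $u$ with the same frequency, and it moves freely. For $\kappa\ll\tau\ll\kappa^2$ its phase rotates. For $\tau\gg\kappa^2$ it also couples to its complex conjugate through a nilpotent matrix, which produces a logarithm. (The analogue of the last transition for the Schr\"odinger equation appears in Banica and Vega \cite{BV}.) We conjugate these effects away. What remains is concentrated at the two transitions, and each wave passes each transition once. The remainders can therefore be summed as in Kato's theory of smooth perturbations \cite{K66}.

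Part I is proved in \S\ref{s:scat}, parts II and III in \S\ref{s:reg}, Theorem \ref{AC} and its corollary in \S\ref{s:AC}, and Proposition \ref{sharp} in the appendix.

\section{Notation and definitions}

The constants $c,C>0$, and all implicit constants, depend only on $F,p,b$ and may change from line to line. The number $\epsilon_0$ is chosen last. We use $\hat v(\xi)=\int ve^{-ix\xi}dx$ and call $e^{-it\xi^3/3}\hat v(t,\xi)$ the \emph{amplitude} of $v$. For real $v$ it is determined by its values for $\xi>0$.

We regard $\cH=L^2(0,\infty;\mathbb C)$ as a real Hilbert space, with norm $\|\cdot\|$, and operators are real-linear. The space $\cH_\beta$ has norm $\|\xi^\beta g\|$, and $\cY_b=\cH+\cH_b$ has norm $\|\min(1,\xi)^bg\|$. Note that $\cY_b\subset L^1(0,1)$. We write $A^\dagger=-iA^*i$.

Put $a=G'(u)$ and consider the mutually adjoint equations
\begin{equation}\label{lin}
v_t+\tfrac13v_{xxx}=av_x+\theta a_xv,\qquad\theta\in\{0,1\}.
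\end{equation}
To a solution $v$ we associate $i^{\theta-1}$ times its amplitude. Let $\cA_\theta(t)$ be the generator and $U_\theta(t,s)$ the propagator of the resulting evolution in $\cH$. Then
\begin{equation}\label{dual}
U_1=\xi U_0\xi^{-1},\qquad U_\theta(t,s)^\dagger=U_{1-\theta}(s,t),\qquad \|U_\theta(t,s)\|\le\exp\Big|\int_s^t\|a_x\|_{L^\infty}dt'\Big| .
\end{equation}
By the first identity and interpolation, bounds for $U_0$ and $U_1$ on $\cH$ give bounds for $U_0$ on $\cH_\beta$, $0\le\beta\le1$, and on $\cY_b$.

Let $f$ be the amplitude of $u$. Let $g$ and $\rr$ be $-i$ times the amplitudes of $\Lambda u$ and of $F_1(u)=3F(u)-uF'(u)$. Then
\[
\partial_tf=i\xi e^{-it\xi^3/3}\widehat{G(u)},\qquad g=\mathcal Xf,\qquad\text{where }\mathcal X=\partial_\xi-3t\xi^{-1}\partial_t .
\]

\begin{lem}\label{local}
If $\epsilon=\|u_0\|_{X_b}$ is small, there is a global solution with $S(-t)u\in C(\R;X_b)$ and $\|u\|_{L^\infty H^1}\lesssim\epsilon$. It satisfies
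\begin{gather}
g(t)=U_0(t,s)g(s)+\int_s^tU_0(t,t')\rr(t')\,dt',\qquad i\xi f(t)=U_1(t,s)\,i\xi f(s),\label{duh}\\
\|g(1)-\partial_\xi\hat u_0\|_{\cY_b}+\|\xi(f(1)-\hat u_0)\|\lesssim\epsilon^3.\label{one}
\end{gather}
The map $u_0\mapsto(u(1),g(1))\in H^1\times\cY_b$ is a homeomorphism onto its image.
\end{lem}

\begin{proof}
The contraction argument of Kenig, Ponce and Vega \cite{KPV}, with conservation of mass and energy, gives a global $H^1$ solution. On each unit time interval it is unique, of size $O(\epsilon)$, and depends continuously on $u_0\in H^1$, in the norm
\[
\|u\|_{L^\infty_tH^1}+\|u\|_{L^4_xL^\infty_t}+\|u_x\|_{L^4_tL^\infty_x}+\|u_{xx}\|_{L^\infty_xL^2_t}.
\]
Hence $\|a\|_{L^2_xL^\infty_t}+\|a_x\|_{L^1_tL^\infty_x}\lesssim\epsilon^2$ there. Write the right side of \eqref{lin} as $(av)_x+(\theta-1)a_xv$, and use the estimate $\|\int S(-t)h_x\,dt\|_{L^2}\lesssim\|h\|_{L^1_xL^2_t}$ from \cite{KPV}. For $|t-s|\le1$ this shows that $U_\theta(t,s)=I+O(\epsilon^2)$, and that $U_\theta(t,s)$ is norm continuous in $u_0\in H^1$.

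Now $u_x$ solves \eqref{lin} with $\theta=1$, and $\Lambda u$ solves it with $\theta=0$ and source $F_1(u)$. This gives \eqref{duh} for smooth decaying solutions, and in general by approximating $u_0$ and $F$. The other assertions follow from \eqref{duh}, used forward and backward in time.
\end{proof}

We quote the connection formula of \cite{DZ95} in the normalization of \cite{HG}. For small real $w$, equation \eqref{PII} has a solution $Q(y;w)$ that is asymptotic to $\sgn w\,(\frac{2\sigma}3(1-e^{-3\sigma w^2/2}))^{1/2}\Ai(y)$ as $y\to+\infty$, and
\begin{equation}\label{conn}
\pi^{\frac12}|y|^{\frac14}Q(y;w)=\Re\big(we^{i\phi(1,y)+i\mu w^2\log|y|^{3/2}+i\vartheta(\mu w^2)}\big)+o(1),\qquad y\to-\infty .
\end{equation}
By variation of constants, a solution that tends to zero at $+\infty$ is asymptotic to a multiple of $\Ai$ and is determined by that multiple. So every small solution of this kind is one of the $Q(\cdot\,;w)$, and $Q(\cdot\,;w)/w\to\Ai$ locally uniformly as $w\to0$.

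\section{Modified scattering}\label{s:scat}

In this section we prove part I of Theorem \ref{main}. The scheme is that of \cite{HG}, which uses the wave packet testing of Ifrim and Tataru \cite{IT}. The norm is a weighted version of the critical norm in \cite{CCV}.

\subsection{Initial bounds}
Put $[f]_t=t^{-\frac16}\|\min(1,t^{\frac13}\xi)^b\partial_\xi f\|$.

\begin{lem}\label{stat}
If $\|f(t)\|_{L^\infty}+[f]_t\le1$, then \eqref{decay} holds at time $t$ with $\epsilon=1$, and
\[
(\pi t\xi)^{\frac12}u(t,x)=\Re\big(e^{i\phi}f(t,\xi)\big)+O((t\xi^3)^{-\frac1{12}}),\qquad x=-t\xi^2,\quad t\xi^3\ge1 .
\]
\end{lem}

\begin{proof}
By scaling let $t=1$. Put $\xi=|x|^{\frac12}$ if $x\le-1$, and $\xi=1$ otherwise. For $j=0,1$ let $e_j(\eta)=\eta^je^{i(x\eta+\eta^3/3)}$. Set $k_j(\eta)=\int_\eta^\infty e_j$ for $\eta>\xi$, and $k_j(\eta)=-\int_0^\eta e_j$ for $\eta<\xi$. Then
\[
\pi\,\partial_x^ju=\Re\,i^j\Big(f(\xi)\int_0^\infty e_j+\int_0^\infty k_jf'\Big).
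\]
By van der Corput's lemma, $|k_j|\lesssim(\xi+\eta)^j(|x+\eta^2|+\xi^{\frac12})^{-1}$ if $x\le-1$, and $|k_j|\lesssim(\langle x\rangle+\eta^2)^{\frac j2-1}$ otherwise. Since $b<\frac12$, the Cauchy--Schwarz inequality bounds the last integral by $|x|^{\frac j2-\frac38}$ and $\langle x\rangle^{\frac j2-\frac34}$ respectively. Finally, $\int_0^\infty e_0=(\pi/\xi)^{\frac12}e^{i\phi}\mathbf 1_{x\le-1}+O(\langle x\rangle^{-1})$ and $\int_0^\infty e_1=O(\langle x\rangle^{\frac14})$.
\end{proof}

\subsection{Energy estimates}
Assume that $\|f\|_{L^\infty}+[f]_t\le C_0\epsilon$ for $1\le t\le T$, with $C_0$ large and $\epsilon$ small in terms of $C_0$. By Lemma \ref{stat},
\[
\|a_x\|_{L^\infty}\lesssim C_0^2\epsilon^2t^{-1},\qquad t\|G(u)\|_{L^2}\lesssim C_0^3\epsilon^3t^{\frac16}.
\]
Cut $F_1(u)$ smoothly into the pieces $\langle y\rangle\sim M^2$, with $M$ dyadic. In the variable $y$, such a piece has $H^j$ norm $\lesssim(C_0\epsilon)^pt^{-\frac p3}M^{j+1-\frac p2}$ for $j=0,1$. Interpolating and summing gives
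\begin{equation}\label{src}
\|\rr(t)\|_{\cH_\beta}\lesssim(C_0\epsilon)^pt^{\frac16-\frac{p+\beta}3},\qquad0\le\beta\le\tfrac12 .
\end{equation}
For $\beta=b$ this is integrable, since $p+b>\frac72$. By \eqref{dual} and \eqref{duh}, $\|g(t)\|_{\cY_b}\lesssim\epsilon t^{CC_0^2\epsilon^2}$. As $b<\frac12$, we conclude that
\begin{equation}\label{impr}
[f]_t\lesssim t^{\frac b3-\frac16}\|g\|_{\cY_b}+t^{\frac56}\|G(u)\|_{L^2}\lesssim\epsilon .
\end{equation}
Since $f(t,0)$ is constant, it follows that $|f|\lesssim\epsilon$ for $t\xi^3\lesssim1$. It also follows that
\begin{equation}\label{fH}
|f(t,\xi)-f(t,\eta)|\lesssim\epsilon t^{\frac16}|\xi-\eta|^{\frac12},\qquad\xi,\eta\gtrsim t^{-\frac13}.
\end{equation}

\subsection{Testing by wave packets}
Fix $\xi>0$ and, in this subsection only, write $\tau=t\xi^3\ge1$ and $\lambda=(t\xi)^{-\frac12}$. Take $\varphi\in C_0^\infty(-\frac12,\frac12)$ with integral $1$, and set
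\[
\varphi_\lambda(\eta)=\lambda^{-1}\varphi((\eta-\xi)/\lambda),\qquad f_*(t)=\int f(t,\eta)\varphi_\lambda(\eta)\,d\eta .
\]
By \eqref{fH}, $f_*=f(t,\xi)+O(\epsilon\tau^{-\frac1{12}})$. Since $\partial_t\varphi_\lambda$ has mean zero, also
\[
\dot f_*=\int G(u)\psi\,dx+O(\epsilon t^{-1}\tau^{-\frac1{12}}),\qquad
\psi=\int i\eta e^{-i(x\eta+t\eta^3/3)}\varphi_\lambda\,d\eta=\xi e^{-i(x\xi+t\xi^3/3)}\chi(z).
\]
Here $z=\lambda(x+t\xi^2)$, and $\chi$ ranges over a bounded set of Schwartz functions. The region $|x+t\xi^2|\ge\frac12t\xi^2$ contributes $O(\epsilon t^{-1}\tau^{-1})$. In its complement we use Lemma \ref{stat}, \eqref{fH} and the identity $4(\Re w)^3=3|w|^2\Re w+\Re w^3$. With $f=f(t,\xi)$ they give
\[
G(u)=\frac{\mu|f|^2}{t\xi}u+\frac\sigma4(\pi t\xi)^{-\frac32}\Re(e^{3i\phi}f^3)+O\big((C_0\epsilon)^3(t\xi)^{-\frac32}\langle z\rangle\tau^{-c}\big).
\]
The term $F(u)$ is part of the error because $t\xi\ge\tau^{\frac13}$.

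We have $\int u\psi\,dx=\int i\eta f\varphi_\lambda\,d\eta=i\xi(f_*+O(C_0\epsilon\tau^{-\frac12}))$. Against $\psi$, the second term has a nonstationary phase, and one integration by parts gains $\lambda/\xi=\tau^{-\frac12}$. Therefore
\begin{equation}\label{ode}
t\dot f_*=i\mu|f_*|^2f_*+O(\epsilon\tau^{-c}).
\end{equation}
At $t=\max(1,\xi^{-3})$ we have $|f_*|\lesssim\epsilon$, so \eqref{ode} gives $\|f\|_{L^\infty}\lesssim\epsilon$. Neither this constant nor the one in \eqref{impr} depends on $C_0$. The bootstrap closes, and \eqref{decay} holds for all $t\ge1$.

\subsection{Asymptotic behavior}
Integrating \eqref{ode}, first for the modulus and then for the phase, gives $W$ and \eqref{asF}. Then \eqref{asX} follows from Lemma \ref{stat}.

Let $q(t,y)=t^{\frac13}u(t,t^{\frac13}y)$ and $V(t,y)=(\Lambda u)(t,t^{\frac13}y)$. Then
\[
3tq_t=V_y,\qquad V=yq-q_{yy}+3\sigma q^3+O(t^{1-\frac p3}),\qquad\|V\|_{L^2+\dot H^b}\lesssim t^{\frac b3-\frac16}\|g\|_{\cY_b}\lesssim t^{-c}.
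\]
So $q$ converges in distributions. By \eqref{decay} it converges locally uniformly, and the limit $Q$ solves \eqref{PII}. This proves part I. We also need some rough information about $W$.

\begin{lem}\label{holder}
There is $\alpha>0$ such that $|W(\xi)|\lesssim\epsilon\langle\xi\rangle^{-\alpha}$, and $|W(\xi)-W(\eta)|\lesssim\epsilon h^\alpha$ whenever $|\xi-\eta|\le h\xi$.
\end{lem}

\begin{proof}
For $\xi\ge1$ we have $|f(1,\xi)|^2\le2\|f\|_{L^2(\xi,\infty)}\|f'\|_{L^2(\xi,\infty)}\lesssim\epsilon^2/\xi$. The first bound follows from \eqref{asF} at $t=1$. It implies the second if $h\xi^3\ge1$ or $h\ge\frac12$. Otherwise take $t=(h\xi^3)^{-1}$. By \eqref{asF} and \eqref{fH}, $|\gamma(t,\xi)-\gamma(t,\eta)|\lesssim\epsilon h^c$. Comparing the moduli and then the phases gives $|W(\xi)-W(\eta)|\lesssim\epsilon h^c\log(1/h)$.
\end{proof}

\section{The linearized equation}\label{s:lin}

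By part I, for $t\ge1$ and with $\xi=\sqrt{|x|/t}$, the coefficient in \eqref{lin} satisfies $|a_x|\lesssim\epsilon^2t^{-1}$ and
\begin{equation}\label{a}
a=\mathbf 1_{y\le-1}\frac2{t\xi}\Big(\nu(\xi)+\mu\Re\big(\gamma(t,\xi)^2e^{2i\phi}\big)\Big)+O\big(\epsilon^2t^{-\frac23}\langle y\rangle^{-\frac12-c}\big).
\end{equation}
In this section we use only these two facts and Lemma \ref{holder}.

\subsection{The model evolution}
Split $(0,\infty)$ into the blocks $J_N=[N,2N)$, $N\in2^{\mathbb Z}$. We regard $N$ as a function of $\xi$ and put
\[
\tau=tN^3,\qquad\zeta=\xi/N .
\]
For $\kappa=1,2,4,\dots$, let $E_\kappa$ average over the $\kappa$ equal subintervals of each block. Let $\Delta_1=E_1$ and $\Delta_\kappa=E_\kappa-E_{\kappa/2}$ be the Haar projections. We call the range of $\mathbf 1_{J_N}\Delta_\kappa$ the \emph{mode} $(N,\kappa)$. Let $\Pi^1_t$ and $\Pi^2_t$ project onto the modes with $\kappa<\tau$ and with $\kappa^2<\tau$, respectively. The model for $\cA_\theta$ is
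\[
\Am(t)h=t^{-1}\big(2i\nu\,\Pi^1_th+i\mu\gamma^2\,\Pi_t^2\bar h\big).
\]
An approximate propagator for it is built from
\begin{gather*}
\cM_t=e^{i\Theta_t}\cN_t\Phi_t,\qquad\Theta_t=\nu(\log_+\tau+3\log\zeta),\\
\cN_th=h+2i\mu W\ell_t\Re(\overline Wh),\qquad\ell_t=\sum_\kappa\log_+(\tau/\kappa^2)\Delta_\kappa,\\
\Phi_t=\sum_\kappa e^{-i\varphi_\kappa\nu_\kappa}\Delta_\kappa,\qquad\varphi_\kappa=\min\big(\log_+\tau,\log_+(\kappa^2/\tau)\big),\qquad\nu_\kappa=E_{\kappa/2}\nu .
\end{gather*}
(The function $\nu_1$ is not needed, as $\varphi_1=0$.) All these operators preserve each block. Since $\nu_\kappa$ commutes with $\Delta_\kappa$, the operator $\Phi_t$ is unitary, and $\Phi_t\to I$ strongly as $t\to\infty$. Also $(\cN_t-I)^2=0$ and $\cN_t^\dagger=\cN_t^{-1}$, so $\cM_t^\dagger=\cM_t^{-1}$. By Lemma \ref{holder},
\begin{equation}\label{Mb}
\|\cM_t^{\pm1}-I\|_{L^2(J_N)\to L^2(J_N)}\lesssim\epsilon^2\langle N\rangle^{-2\alpha}(1+\log_+\tau)\lesssim\epsilon^2(1+\log t).
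\end{equation}

\begin{thm}\label{linthm}
The operators $\cU_\theta(t,s)=\cM_t^{-1}U_\theta(t,s)\cM_s$ satisfy
\[
\|\cU_\theta(t,s)-I\|_{\cH\to\cH}\lesssim\epsilon^2,\qquad1\le s\le t,
\]
and have strong limits $\cU_\theta(\infty,s)$. For $\theta=0$ the bound also holds on $\cH_\beta$, $0\le\beta\le1$, and both statements hold on $\cY_b$.
\end{thm}

Let $\Omega_t$ act on the mode $(N,\kappa)$ by the distance from the two transitions,
\[
\omega_t=\min\Big(\frac\tau\kappa+\frac\kappa\tau,\ \frac\tau{\kappa^2}+\frac{\kappa^2}\tau\Big).
\]
On each block, $O(1)$ modes have $\omega_t$ of a given dyadic size. On each mode,
\begin{equation}\label{once}
\sum_{T=1,8,8^2,\dots}\omega_T^{-c}\lesssim_c1 .
\end{equation}

We first work on one interval $[T,8T]$, with $T$ a power of $8$. Rescaling it to $[1,8]$ maps blocks to blocks. It preserves the bounds on $a$, the bound $|W|\lesssim\epsilon$ and the H\"older bound, and nothing else will be used. So until \S\ref{s:sum} we take $t\in[1,8]$ and $\Omega=\Omega_1$.

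Call an operator $A$ \emph{negligible} if $\|\Omega^cA\Omega^c\|\lesssim\epsilon^2$ for some $c>0$. Call it \emph{tame} if for each $c>0$ there is $c'>0$ with $\|\Omega^{c'}A\Omega^{-c}\|+\|\Omega^{c'}A^*\Omega^{-c}\|\lesssim1$. Products of tame operators are tame, and multiplication on either side by a tame operator preserves negligibility.

\begin{lem}\label{model}
The operators $\cM_t^{\pm1}$ and $\Am$ are tame, and $\dot\cM_t\cM_t^{-1}-\Am$ is negligible. Moreover,
\begin{equation}\label{zeta}
\|\cM_t^{-1}\zeta^{\pm1}\cM_t-\zeta^{\pm1}\|\lesssim\epsilon^2 .
\end{equation}
\end{lem}

\begin{proof}
\emph{A. Multipliers.} Let $m$ be bounded, with $|m(\xi)-m(\eta)|\lesssim(1+\log_+\tau)|(\xi-\eta)/N|^\alpha$ on each block. This covers $\epsilon^{-1}W$, $e^{i\Theta_t}$, their conjugates and their products. If $\kappa\ne\kappa'$ and $\kappa_*=\max(\kappa,\kappa')$, then $\Delta_{\kappa'}(E_{\kappa_*/2}m)\Delta_\kappa=0$. Hence, on each block,
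\begin{equation}\label{off}
\|\Delta_{\kappa'}m\Delta_\kappa\|\lesssim(1+\log_+\tau)\kappa_*^{-\alpha}.
\end{equation}
If $r,r'$ are the weights $\omega_1$ of the two modes, then $\tau+r'\lesssim(r\kappa_*)^2$. So the left side of \eqref{off} is $\lesssim\min(1,r^Cr'^{-c})\le(r^Cr'^{-c})^\delta$ for every $\delta\in(0,1)$. Summing over dyadic $r,r'$ shows that $m$ is tame.

The operators $\Phi_t$, $\Pi^j_t$, $\ell_t$ and complex conjugation commute with $\Omega$, and $\ell_t\lesssim\log(1+\Omega)$. Since $\gamma=We^{i\Theta_t}$ where $\tau\ge1$, the first assertion follows.

\emph{B. The derivative.} Let $\cD=2\Pi_t^1-\Pi_t^2-\mathbf 1_{\tau>1}=\sum d_\kappa\Delta_\kappa$. Then $d_\kappa=-t\dot\varphi_\kappa$, and it vanishes unless $1<\tau\le\kappa^2$. Also $t\dot\ell_t=\Pi^2_t$ and $\ell_t\cD=0$. With $\mathcal G=e^{i\Theta_t}\cN_t$ we find
\[
t\dot\cM_t\cM_t^{-1}=i\nu\mathbf 1_{\tau>1}+2i\mu\gamma\,\Pi^2_t\Re(\bar\gamma\,\cdot\,)+\mathcal G\Big(i\sum d_\kappa\nu_\kappa\Delta_\kappa\Big)\mathcal G^{-1}.
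\]
Where $\tau>1$ we have $\omega_1\lesssim\max(\kappa,\tau)$. So a block diagonal operator $A$ supported there is negligible if $\|\Delta_{\kappa'}A\Delta_\kappa\|\lesssim\epsilon^2\max(\kappa,\kappa',\tau)^{-c}$. By \eqref{off}, this applies to
\[
\epsilon^2[m,\cD],\qquad\epsilon^2[m,\Pi_t^2],\qquad\sum d_\kappa(\nu_\kappa-\nu)\Delta_\kappa,
\]
because each of their nonzero entries has $\max(\kappa,\kappa')^2\ge\tau$.

We now compute modulo negligible operators. The second term above is $i\nu\Pi^2_t+i\mu\gamma^2\Pi^2_t\overline{(\cdot)}$. In the third, the bracket is $i\nu\cD$. It commutes with $e^{i\Theta_t}$, and its products with $\cN_t-I$ vanish because $\ell_t\cD=0$. So the third term is $i\nu\cD$, and the three terms add up to $t\Am$.

\emph{C. The factor $\zeta$.} We have $\|[\zeta^{\pm1},E_\kappa]\|\lesssim\kappa^{-1}$. The operator $\ell_t$ is a sum of the $E_\kappa$ with coefficients in $[0,\log4]$, so $[\zeta^{\pm1},\ell_t]$ is bounded. Since $\zeta$ is real,
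\[
\cN_t^{-1}\zeta^{\pm1}\cN_t=\zeta^{\pm1}+2i\mu W[\zeta^{\pm1},\ell_t]\Re(\overline W\,\cdot\,).
\]
Finally $\varphi_\kappa\le\log\kappa$, so $\|[\zeta^{\pm1},\Phi_t]\|\lesssim\epsilon^2\sum\kappa^{-1}\log\kappa\lesssim\epsilon^2$.
\end{proof}

\subsection{Local smoothing}
Let $P_K$, $K=1,2,4,\dots$, be smooth inhomogeneous Littlewood--Paley projections. We use the commutator theorem of Calder\'on and Coifman--Meyer \cite{CM}: if $|\partial^jm(\xi)|\lesssim_j\langle\xi\rangle^{1-j}$ for all $j$, then $\|[m(D),a]\|_{L^2\to L^2}\lesssim\|a_x\|_{L^\infty}$. Applying it to $\sum\pm P_K\partial_x$ and averaging over the signs gives
\begin{equation}\label{CM}
\sum_K\|[P_K,a]w_x\|_{L^2}^2\lesssim\|a_x\|_{L^\infty}^2\|w\|_{L^2}^2 .
\end{equation}

\begin{lem}\label{smooth}
Let $w$ solve either equation \eqref{lin} on $[1,8]$, with amplitude $h$. There are numbers $c_K$ with $\sum c_K^2\lesssim\|w(1)\|_{L^2}^2$ such that
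\[
\|P_Kh(t)\|\lesssim c_K,\qquad\|P_Kh(t)-P_Kh(s)\|\lesssim|t-s|^{\frac12}c_K,
\]
and, for $j=0,1$, $M\ge1$ and every interval $J$ of length $M^2$,
\begin{equation}\label{kato}
\|\partial_x^jP_Kw\|_{L^2([1,8]\times J)}\lesssim K^j\min(1,M/K)\,c_K .
\end{equation}
\end{lem}

\begin{proof}
The function $z=P_Kw$ solves $z_t+\frac13z_{xxx}=az_x+e_K$, where $e_K=[P_K,a]w_x+\theta P_K(a_xw)$. By \eqref{CM} we may take $c_K=\|z(1)\|_{L^2}+\|e_K\|_{L^2_{t,x}}$. We use Kato's identity \cite{K83},
\[
\frac d{dt}\int mz^2+\int m'z_x^2=\int\big(\tfrac13m'''-(ma)_x\big)z^2+2\int mze_K .
\]
The choice $m=1$ gives the first bound. Next take $m$ increasing and bounded in $C^3$, with $m'\ge M^{-2}$ on $J$. This gives \eqref{kato} for $j=1$. For $K>1$, $z$ is the convolution of $z_x$ with a kernel of $L^1$ norm $O(K^{-1})$, and the case $j=0$ follows.

Finally, let $\psi$ be a free solution of frequency $K$ and norm $1$. It satisfies \eqref{kato} with $c_K=1$. Since $|a|\lesssim\langle x\rangle^{-\frac12}$, for any time interval $I$,
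\[
\int_I\!\int|az_x\psi|\lesssim c_K\sum_{M\ \mathrm{dyadic}}M^{-1}\min(M,K|I|^{\frac12})\min(M/K,|I|^{\frac12})\lesssim|I|^{\frac12}c_K .
\]
This proves the H\"older bound.
\end{proof}

\subsection{Reduction to the model}

\begin{prop}\label{key}
Let $I\subset[1,8]$ be an interval, $t_0\in[1,8]$ and $h(t)=U_\theta(t_0,t)^*h_0$. If $k\in\cH$ is supported in finitely many blocks, then
\[
\Big|\int_I\big\langle(\cA_\theta(t)-\Am(t))k,h(t)\big\rangle\,dt\Big|\lesssim\epsilon^2\|\Omega^{-c}k\|\,\|h_0\| .
\]
\end{prop}

\begin{proof}
\emph{A. Decomposition.} We undo the factor $i^{\theta-1}$. Then $k$ is the amplitude of a free solution $v$, and $h$ is that of a solution $w$ of \eqref{lin} with parameter $1-\theta$. The second term of $\Am$ acquires the sign $2\theta-1$. Amplitudes are extended to $\R$ by $k(-\xi)=\overline{k(\xi)}$ when needed.

By dyadic summation it suffices to obtain the bound $\epsilon^2r^{-c}\|k\|\|h_0\|$ when $k$ consists of modes with $\omega_1\sim r$. Write $k=\sum_{N\ge1}k_N$, with $k_1=\mathbf 1_{(0,2)}k$ and $k_N=\mathbf 1_{J_N}k$ for $N\ge2$. Let $v_N$ be the corresponding free solutions. Take a smooth dyadic partition $1=\sum_{M\ge1}\chi_M$ of $[0,\infty)$, and put $a_M=\chi_M(\sqrt{|x|/t})\,a$. This is supported in $|x|\lesssim M^2$, with $|a_M|\lesssim\epsilon^2/M$ and $|\partial_xa_M|\lesssim\epsilon^2$. Let $\cA^M$ be the generator with coefficient $a_M$, and set
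\[
\cI=\int_I\big\langle(\cA^M-\chi_M\Am)k_N,P_Kh\big\rangle\,dt,\qquad R=\frac{\max(M,N,K)}{\min(M,N,K)},\qquad\mathcal E=\epsilon^2\|k_N\|c_K .
\]
We will show that
\begin{equation}\label{AB}
|\cI|\lesssim R^{-c}\mathcal E\qquad\text{and}\qquad|\cI|\lesssim R^Cr^{-c}\mathcal E .
\end{equation}
A geometric mean of these is $R^{-c}r^{-c}\mathcal E$, which can be summed over $M,N,K$ by Schur's test.

Up to a constant, the contribution of $\cA^M$ is $\int_I\int a_M\,\partial_xz_1\,z_2$. Here $(z_1,z_2)=(v_N,P_Kw)$ if $\theta=0$, and the two are exchanged if $\theta=1$. Let $N_1,N_2\in\{N,K\}$ be the frequencies of $z_1,z_2$, and let $R_1=N_1/M+M/N_1$.

We will use the following way of freezing $h$. Suppose that, for every interval $I'\subset I$,
\begin{equation}\label{delta}
\Big\|\int_{I'}(\cA^M-\chi_M\Am)k_N\,dt\Big\|_{L^2(\operatorname{supp}P_K)}\lesssim\delta\epsilon^2\|k_N\| .
\end{equation}
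At fixed time the integrand is $O(R_1\epsilon^2\|k_N\|)$ in the same norm. Cut $I$ into $n$ equal pieces and replace $P_Kh$ by a constant on each. By Lemma \ref{smooth}, $|\cI|\lesssim(n\delta+R_1n^{-\frac12})\mathcal E$. Optimizing in $n$ gives
\begin{equation}\label{freeze}
|\cI|\lesssim R_1\delta^{\frac13}\mathcal E .
\end{equation}

\emph{B. The coefficient.} For $M\ge2$ let $\tilde\gamma$ be the mollification of $\gamma$ in $\xi$ at scale $\frac1{10}M^{\frac9{10}}$. By Lemma \ref{holder}, $|\tilde\gamma-\gamma|\lesssim\epsilon M^{-c}$ on the support of $\chi_M$. Define real functions $a^0,a^2$ by
\begin{gather*}
a^0=\mathbf 1_{x<0}\frac{2(\chi_M\nu)(\xi)}{t\xi},\qquad\xi=\sqrt{|x|/t},\\
\widehat{a^2}(t,s)=e^{its^3/12}A(t,s),\qquad A(t,s)=2\mu e^{i\pi/4}\Big(\frac\pi{ts}\Big)^{\frac12}(\chi_M\tilde\gamma^2)(t,s/2)\quad(s>0).
\end{gather*}
For $M=1$ put $a^0=a^2=0$. Stationary phase, with critical point $s=2\xi$, gives
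\[
a^2=\mathbf 1_{x<0}\frac{2\mu}{t\xi}\chi_M(\xi)\Re(\tilde\gamma^2e^{2i\phi})+O(\epsilon^2M^{-2}).
\]
By \eqref{a}, $|a_M-a^0-a^2|\lesssim\epsilon^2M^{-1-c}$. This remainder contributes $R_1M^{-c}$ to $\delta$.

The part of $\cA^M$ due to $a^2$ has the kernel
\begin{equation}\label{kernel}
\frac i{2\pi}(\eta'+\theta s)A(t,s)e^{-itsd^2/4},\qquad s=\eta-\eta',\quad d=\eta+\eta',
\end{equation}
where $\eta'$ is the input frequency. We have $|\eta'+\theta s|\lesssim N_1$. On the support of $A$ we have $|s|\sim M$ and $|A|+|A_t|+|A_s|\lesssim\epsilon^2M^{-\frac12}$. An integration by parts in $t$ shows that the integral of \eqref{kernel} over $I'$ is $O(\epsilon^2N_1M^{-\frac12}\langle Md^2\rangle^{-1})$. By Schur's test, for $\rho\ge1$,
\begin{equation}\label{tail}
\text{the region $|d|\gtrsim\rho M^{-\frac12}$ contributes $R_1/\rho$ to $\delta$.}
\end{equation}

\emph{C. The first bound in \eqref{AB}.} The model term vanishes unless $R\sim1$, and then it is $O(\mathcal E)$. The free solution $v_N$ satisfies \eqref{kato} with $N$ and $\|k_N\|$ in place of $K$ and $c_K$. We apply \eqref{kato} to $\int\!\int a_M\partial_xz_1\,z_2$, once directly and once after integrating by parts. This gives the two bounds
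\[
\min(1,N_1/M)\min(1,M/N_2)\,\mathcal E\qquad\text{and}\qquad\min(1,M/N_1)\,\mathcal E .
\]
Hence $|\cI|\lesssim\min(R_1^{-1},M/N_2)\mathcal E$. This suffices if $N_2\ge N_1/32$, as then $R\lesssim R_1\max(1,N_2/M)$.

If $N_2<N_1/32$, then $R\le R_1M$ and $|s|\sim|d|\sim N_1$. By \eqref{tail}, $a^2$ contributes $R_1M^{-\frac12}$ to $\delta$. Only the frequencies of size $N_1$ in $a^0$ matter. By the H\"older continuity of $\nu$, that part of $a^0$ is $O(\epsilon^2M^{-1}(N_1M^2)^{-\alpha})$ in $L^\infty$. So \eqref{delta} holds with $\delta=R_1M^{-c}$. Together with \eqref{freeze}, we get $|\cI|\lesssim\min(R_1^{-1},R_1^CM^{-c})\mathcal E\lesssim R^{-c}\mathcal E$.

\emph{D. The second bound in \eqref{AB}.} Put $\rho=r^{1/100}$. By the first bound we may assume that $r$ is large and $R\le\rho$. It suffices to prove \eqref{delta} with $\delta=R^Cr^{-c}$. A mode with $\omega_1\sim r$ has either $\kappa\sim r\tau$ or $\kappa\lesssim\tau/r$, and all the modes in $k_1$ are of the first kind.

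\emph{D(i). Modes with $\kappa\sim r\tau$.} Here $\Am k_N=0$. Let $\psi$ be supported in $|x|\lesssim M^2$, with $\|\psi\|_{L^2}=1$, and let $j=0,1$. On the frequency support of $k_N$, the $\xi$ derivative of $\xi^je^{-it\xi^3/3}\hat\psi$ has $L^2$ norm $\lesssim N^j(M^2+N^2)$.

If $N\ge2$, then $k_N$ has mean zero on intervals of length $2N/\kappa\sim(rN^2)^{-1}$. So Poincar\'e's inequality gives $|\int\psi\,\partial_x^jv_N|\lesssim N^jR^2r^{-1}\|k_N\|$. If $N=1$, the same argument applies, with $r^{-\frac12}$ in place of $r^{-1}$, to the blocks above $r^{-\frac14}$. The lower frequencies contribute $Rr^{-\frac18}\|k_1\|$, since $|\hat\psi|\lesssim M\le R$.

Thus $\partial_x^jv_N$ has $L^2$ norm $\lesssim N^jR^2r^{-\frac18}\|k_N\|$ on the support of $a_M$. This gives \eqref{delta}.

\emph{D(ii). Modes with $\kappa\lesssim\tau/r$: the term $a^0$.} We may take $k_N$ in a single mode. Now $N^3\gtrsim r$, so $M\ge r^{\frac14}$, and errors of size $R^CM^{-c}$ are acceptable. Also $\Pi_t^1k_N=k_N$. Since $k_N$ is a step function,
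\begin{equation}\label{trans}
\|k_N(\cdot-\lambda)-k_N\|_{L^2}\lesssim(|\lambda|\kappa/N)^{\frac12}\|k_N\|,
\end{equation}
and the same bound holds for $\xi k_N/N$.

We mollify $\nu$ at scale $M/(4\rho)$, in $a^0$ and in the model, at the cost of $R\rho^{-\alpha}$. After this, $\int|\lambda|^j|\widehat{a^0}(\lambda)|\,d\lambda\lesssim\epsilon^2\rho^{j+1}M^{-1-2j}$ for $j\ge0$. Multiplication by $e^{i\lambda x}$ acts on amplitudes by
\[
k(\xi)\mapsto e^{-it\lambda\xi^2}e^{it(\lambda^2\xi-\lambda^3/3)}k(\xi-\lambda).
\]
We drop the second exponential and the translation, and integrate against $\widehat{a^0}$. Then $a^0$ acts as multiplication by $a^0(t,-t\xi^2)=2\chi_M\nu/(t\xi)$. The error contributes
\[
R\Big(\rho^{\frac32}\big(\kappa N^{-1}M^{-2}\big)^{\frac12}+\rho^3KM^{-4}+\rho^4M^{-6}\Big)\lesssim R^Cr^{-c}
\]
to $\delta$. Including the factor $i\xi$ from the derivative, we obtain $2i\chi_M\nu/t$. This cancels the first term of $\chi_M\Am$.

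\emph{D(iii). Modes with $\kappa\lesssim\tau/r$: the term $a^2$.} By \eqref{tail} we may insert into \eqref{kernel} a smooth cutoff to $|d|\lesssim\rho M^{-\frac12}$. Then $|d|\ll1$ and $\eta'<0$, so $k_N(\eta')=\overline{k_N(\eta-d)}$. From now on $t$ is fixed. Either $\kappa^2\gtrsim r\tau$ or $\kappa^2\lesssim\tau/r$.

In the first case $\Pi_t^2k_N=0$, and $k_N$ has mean zero on intervals of length $2N/\kappa\lesssim(rN)^{-\frac12}$. The $\eta'$ derivative of the truncated kernel is $O(\epsilon^2N_1\rho)$. Subtracting from the kernel its means over these intervals and using Schur's test, we get a contribution $N_1\rho^2(rNM)^{-\frac12}\le R\rho^2r^{-\frac12}$.

In the second case $\Pi_t^2k_N=k_N$. The truncated kernel has Schur norm $O(\epsilon^2R\rho)$. By \eqref{trans}, replacing $k_N(\eta-d)$ with $k_N(\eta)$ costs $R^2\rho^{\frac32}r^{-\frac14}$. Replacing $s$ with $2\eta$ and $\eta'$ with $-\eta$, with $d$ fixed, costs $R\rho^2M^{-\frac12}$. The remaining integral in $d$ is a truncated Fresnel integral with phase $-t\eta d^2/2$. It equals $(2\pi/t\eta)^{\frac12}e^{-i\pi/4}(1+O(\rho^{-1}))$. We are left with
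\[
\frac i{2\pi}(2\theta-1)\eta\,A(t,2\eta)\Big(\frac{2\pi}{t\eta}\Big)^{\frac12}e^{-i\pi/4}\,\overline{k_N(\eta)}=(2\theta-1)\frac{i\mu}t\chi_M\tilde\gamma^2\,\overline{k_N(\eta)} .
\]
Up to $O(\epsilon^2M^{-c}|k_N|)$, this is the second term of $\chi_M\Am k_N$.
\end{proof}

\begin{cor}\label{step}
For $s,t\in[1,8]$ the operator $\cU_\theta(t,s)-I$ is negligible.
\end{cor}

\begin{proof}
Let $V(t,s)=\cM_t\cM_s^{-1}$ and $k(t)=V(t,s)k_0$. By Lemma \ref{model}, $\dot k=(\Am+\mathcal R)k$ with $\mathcal R$ negligible, and $\|\Omega^{-c}k\|+\|\Omega^{-c}\dot k\|\lesssim\|\Omega^{-c'}k_0\|$. Now
\[
U_\theta(t,s)k_0-k(t)=\int_s^tU_\theta(t,t')(\cA_\theta-\Am-\mathcal R)k(t')\,dt' .
\]
We write $k(t')=k_0+\int_s^{t'}\dot k$ and apply Proposition \ref{key}. This gives $\|(U_\theta-V)\Omega^c\|\lesssim\epsilon^2$.

Since $(U_\theta-V)(t,s)^\dagger=(U_{1-\theta}-V)(s,t)$, we also have $\|\Omega^c(U_\theta-V)\|\lesssim\epsilon^2$. By interpolation $U_\theta-V$ is negligible. Hence so is $\cU_\theta-I=\cM_t^{-1}(U_\theta-V)\cM_s$.
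\end{proof}

\subsection{Proof of Theorem \ref{linthm}}\label{s:sum}
We return to the original time variable. Let $t_0=s$, and let $t_1<t_2<\dots$ be the powers of $8$ larger than $s$. Write $\Omega_j$ for $\Omega_{t_j}$. Put $h_j=\cU_\theta(t_j,s)h_0$ and $\mathcal R_j=\cU_\theta(t_{j+1},t_j)-I$. By Corollary \ref{step},
\[
h_{j+1}=h_j+\Omega_j^{-c}y_j,\qquad y_j=\Omega_j^c\mathcal R_jh_j,\qquad\|y_j\|\lesssim\epsilon^2\|\Omega_j^{-c}h_j\| .
\]
Let $|h|$ denote the sequence of moduli of the Haar coefficients of $h$. We apply \eqref{once} to each coefficient twice, first with the Cauchy--Schwarz inequality and then directly. The quantity $D_n=\|\max_{j\le n}|h_j-h_0|\|_{\ell^2}$ then satisfies
\begin{equation}\label{katosum}
D_n^2\lesssim\sum_{j<n}\|y_j\|^2\lesssim\epsilon^4\sum_{j<n}\|\Omega_j^{-c}h_j\|^2\lesssim\epsilon^4\big(\|h_0\|^2+D_n^2\big).
\end{equation}
Hence $D_n\lesssim\epsilon^2\|h_0\|$, and both series converge. In the same way $\|h_n-h_m\|^2\lesssim\sum_{m\le j<n}\|y_j\|^2$, so $h_j$ converges. For $t_j\le t\le t_{j+1}$ we have $\|\cU_\theta(t,s)h_0-h_j\|\lesssim\epsilon^2\|\Omega_j^{-c}h_j\|$, which tends to zero. This proves the statements on $\cH$.

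By \eqref{dual} and \eqref{zeta},
\[
N\cU_0N^{-1}=(\cM_t^{-1}\zeta^{-1}\cM_t)\,\cU_1\,(\cM_s^{-1}\zeta\cM_s)=I+O(\epsilon^2).
\]
This is the bound on $\cH_1$. Interpolation gives it on $\cH_\beta$, and hence on $\cY_b$. Convergence on $\cY_b$ follows because $\cH$ is dense there. \qed

\section{Regularity of the profile}\label{s:reg}

In this section we prove parts II and III of Theorem \ref{main}.

\subsection{The renormalized vector field}
Let $h(t)=\cM_t^{-1}g(t)$. By \eqref{duh}, \eqref{src}, \eqref{Mb} and Theorem \ref{linthm}, $h(t)$ converges in $\cY_b$ to
\begin{equation}\label{hinf}
h_\infty=\cU_0(\infty,1)\cM_1^{-1}g(1)+\int_1^\infty\cU_0(\infty,t)\cM_t^{-1}\rr(t)\,dt .
\end{equation}
By \eqref{one}, $\|h_\infty-\partial_\xi\hat u_0\|_{\cY_b}\lesssim\epsilon^3$. Also $\|h(t)\|_{\cY_b}\lesssim\epsilon$, so \eqref{Mb} gives the first assertion of part III.

Put $k(t)=\Phi_th(t)$, which also converges to $h_\infty$. Then
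\begin{equation}\label{gk}
e^{-i\Theta_t}g=k+iW\ell_tn_t,\qquad n_t=2\mu\Re(\overline Wk).
\end{equation}
On a fixed block, for large $t$, we have $n_t=2\mu\Re(\bar\gamma g)$. Moreover $f-\gamma=O(t^{-c})$ there, while $g=O(\log t)$ in $L^2$. Let $\tilde f=fe^{-i\mu|f|^2\log(t\xi^3)}$. Since $\mathcal X(t\xi^3)=0$, we find in $L^2_\loc(0,\infty)$ that
\[
\mathcal X(\mu|f|^2)=n_t+o(1),\qquad\mathcal X\tilde f=k+iW\big(\ell_t-\log(t\xi^3)\big)n_t+o(1).
\]
Test these identities in $\xi$, average them over $t\sim T$ against a smooth bump function, and let $T\to\infty$. Since $\mu|f|^2\to\nu$ and $\tilde f\to W$ locally uniformly, the left sides tend to $\nu'$ and $W'$. On the right,
\[
\ell_t-\log(t\xi^3)=-\sum_\kappa\min(\log\tau,2\log\kappa)\Delta_\kappa-3\log\zeta .
\]
Applied to a compactly supported H\"older function, this converges in $L^2$ as $t\to\infty$. With $\cL=\sum\log\kappa\,\Delta_\kappa$, we conclude that, as distributions on $(0,\infty)$,
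\begin{equation}\label{Wprime}
\nu'=2\mu\Re(\overline Wh_\infty),\qquad W'=h_\infty-iW(2\cL+3\log\zeta)\nu' .
\end{equation}
In particular $\nu'\in\cY_b$, and $W\in H^s_\loc(0,\infty)$ for all $s<1$.

Suppose now that $b=0$. The operators $W\ell_t/\log t$, $t\ge2$, are uniformly bounded and converge strongly to $W$. Also $n_t\to\nu'$ in $\cH$. So \eqref{gk} gives the limit in part III. If it is zero, then $\nu$ is constant and hence vanishes. In that case $u=0$ by \eqref{near}, which we prove next.

\subsection{The change of phase}
We have $\Psi[\nu]'=2\cT\nu'-\vartheta'(\nu)\nu'$, where
\[
\cT n=\int_0^1(n-D_\lambda n)\frac{d\lambda}{1-\lambda},\qquad D_\lambda n(\xi)=\lambda n(\lambda\xi).
\]

\begin{lem}\label{TL}
The operator $\cT-\cL$ is bounded on $\cH_\beta$ for $0\le\beta\le1$, and hence on $\cY_b$.
\end{lem}

\begin{proof}
Let $A_\kappa$ be the mean of $D_\lambda$ over $\frac1{2\kappa}<1-\lambda<\frac1\kappa$ with respect to $d\lambda/(1-\lambda)$. Then $\cT=\log2\sum(I-A_\kappa)$ and $\cL=\log2\sum(I-E_\kappa)$. So we must bound $\sum B_\kappa$, where $B_\kappa=E_\kappa-A_\kappa$. The term $\kappa=1$ is bounded, because $D_\lambda$ has norm $\lambda^{\frac12-\beta}$ on $\cH_\beta$. The other terms connect only adjacent blocks, so we may take $\beta=0$. They satisfy
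\[
\|B_\kappa\Delta_{\kappa'}\|+\|\Delta_{\kappa'}B_\kappa\|\lesssim\min(\kappa/\kappa',\kappa'/\kappa)^{\frac12}.
\]
For $\kappa'\le\kappa$ this is the analogue of \eqref{trans} for dilations. For $\kappa'>\kappa$ it holds because, in either variable, the kernel of $A_\kappa$ has total variation $O(\kappa/N)$ and support of length $O(N/\kappa)$. Taking a geometric mean to bound $\Delta_{\kappa'}B_\kappa\Delta_{\kappa''}$, we conclude by Schur's test.
\end{proof}

By Lemma \ref{holder}, $\Psi=\Psi[\nu]$ is $O(\epsilon^2)$ in $L^\infty$. Both $W$ and $\Psi$ lie in $H^s_\loc$ for all $s<1$, so the product rule applies. From \eqref{Wprime},
\begin{equation}\label{Zprime}
Z'=e^{i\Psi}\big(h_\infty+iW\mathcal K\nu'\big),\qquad\mathcal K=2(\cT-\cL)-3\log\zeta-\vartheta'(\nu).
\end{equation}
Lemma \ref{TL} now gives $\|Z'-\partial_\xi\hat u_0\|_{\cY_b}\lesssim\epsilon^3$.

Next we apply Theorem \ref{linthm} with $\theta=1$. It shows that $\cM_t^{-1}(i\xi f)$ converges in $\cH$. On each block $i\xi f=i\xi\gamma+O(t^{-c})$, and $\cN_t$ fixes $i\xi W$. Therefore
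\begin{equation}\label{xiW}
i\xi W=\cU_1(\infty,1)\cM_1^{-1}\,i\xi f(1).
\end{equation}
By \eqref{one}, $\|\xi(Z-\hat u_0)\|\lesssim\epsilon^3$. These two estimates also control $Z-\hat u_0$ in $L^2\cap L^\infty(0,\infty)$.

\subsection{The zero frequency}
To finish the proof of \eqref{near} we must show that $Z(0+)$ is real. Since $\nu'\in\cY_b$, the function $\nu$ is H\"older continuous on $[0,1]$. So the integral in \eqref{Psi} tends to zero as $\xi\to0$, and $W(0+)=Z(0+)e^{i\vartheta(\nu(0))}$. Letting $t\to\infty$ in \eqref{asX} with $y\le-1$ fixed, we find
\[
\pi^{\frac12}|y|^{\frac14}Q(y)=\Re\big(W(0+)e^{i\phi(1,y)+i\nu(0)\log|y|^{3/2}}\big)+O(|y|^{-c}).
\]
By \eqref{decay}, $Q$ is small and tends to zero at $+\infty$. Hence $Q=Q(\cdot\,;w)$ for some real $w$. Comparison with \eqref{conn} gives $W(0+)=we^{i\vartheta(\mu w^2)}$, that is, $Z(0+)=w$. This completes the proof of Theorem \ref{main}.

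\section{Asymptotic completeness}\label{s:AC}

In this section we prove Theorem \ref{AC} and Corollary \ref{logloss}. Note that $B$ is convex, and compact in $L^2$.

\subsection{Uniqueness}
Let $u,\tilde u$ be solutions with data in $B$. Their difference solves \eqref{lin} with $\theta=1$ and coefficient $\int_0^1G'(\lambda u+(1-\lambda)\tilde u)\,d\lambda$. By \eqref{decay} and the local theory, for $t\ge1$,
\begin{equation}\label{diff}
t^{-C\epsilon_0^2}\|u_0-\tilde u_0\|_{L^2}\lesssim\|u(t)-\tilde u(t)\|_{L^2}\lesssim t^{C\epsilon_0^2}\|u_0-\tilde u_0\|_{L^2}.
\end{equation}
If $\cS(u_0)=\cS(\tilde u_0)$, the two profiles agree. By \eqref{asF}, the amplitudes then differ by $O(\min(1,(t\xi^3)^{-c}))$. With the $H^1$ bound this gives $\|u(t)-\tilde u(t)\|_{L^2}\lesssim t^{-c}$. So $u_0=\tilde u_0$ by \eqref{diff}.

\subsection{Existence}\label{s:ex}
Let $u_0^n\to u_0$ in $L^2$, with all data in $B$. By \eqref{diff} and \eqref{fH}, $f^n(t)\to f(t)$ locally uniformly on $(0,\infty)$ for each $t\ge1$. Since \eqref{asF} is uniform in $n$, we get $W^n\to W$ pointwise. By Lemma \ref{holder}, the same holds for $\Psi^n$, and hence for $Z^n$. As $\cS(B)$ is bounded in $X_b$, compactness gives $Z^n\to Z$ in $L^2\cap L^\infty$. By Lemma \ref{holder} again, $\Psi^n\to\Psi$ and $W^n\to W$ uniformly.

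Thus $\cS$ is continuous on $B$ in the $L^2$ topology. If $z\in\frac12B$, then by \eqref{near} the map $u_0\mapsto u_0-\cS(u_0)+z$ sends $B$ into itself. Schauder's theorem gives a fixed point, which satisfies $\cS(u_0)=z$.

\subsection{Continuity in norm}
We keep the sequence from \S\ref{s:ex}, and claim that $\cU^n_\theta(\infty,s)\to\cU_\theta(\infty,s)$ strongly on $\cH$.

On compact subintervals of $[1,\infty)$ we have $a^n\to a$ uniformly. The bound on $\Lambda u^n$ shows that $u^n_{xx}$ is bounded in $L^2_\loc$, so $a_x^n\to a_x$ boundedly and locally uniformly. Duhamel's formula for $H^1$ data gives $U_0^n\to U_0$ strongly. Treating $a_xv$ as a bounded perturbation gives the same for $U_1^n$. Also $(\cM_t^n)^{\pm1}\to\cM_t^{\pm1}$ strongly.

In the notation of \S\ref{s:sum}, it follows that $\mathcal R_j^n\to\mathcal R_j$ strongly for each $j$. These operators are uniformly negligible. After halving $c$, interpolation and dominated convergence give
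\[
\sum_j\|\Omega_j^c(\mathcal R_j^n-\mathcal R_j)h_j\|^2\to0 .
\]
The differences $d_j=h_j^n-h_j$ satisfy $d_0=0$ and $d_{j+1}=d_j+\mathcal R_j^nd_j+(\mathcal R^n_j-\mathcal R_j)h_j$. So the argument for \eqref{katosum} gives $\sup_j\|d_j\|\to0$, which proves the claim. For $\theta=0$ it extends to $\cY_b$ by density.

Now \eqref{hinf}, \eqref{Wprime}, \eqref{Zprime} and \eqref{xiW} yield
\begin{align*}
(Z^n-Z)'&=(I+O(\epsilon_0^2))\big(g^n(1)-g(1)\big)+o(1)&&\text{in }\cY_b,\\
\xi(Z^n-Z)&=(I+O(\epsilon_0^2))\,\xi\big(f^n(1)-f(1)\big)+o(1)&&\text{in }\cH .
\end{align*}
By Lemma \ref{local}, $\cS(u_0^n)\to\cS(u_0)$ in $X_b$ if and only if $u_0^n\to u_0$ in $X_b$. Finally, $\cS$ is injective and $L^2$-continuous on an $L^2$-compact set. So convergence of $\cS(u_0^n)$ to $\cS(u_0)$ already implies the $L^2$ convergence that we assumed. This proves Theorem \ref{AC}.

\subsection{Proof of Corollary \ref{logloss}}
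By \eqref{Wprime} and Lemma \ref{TL},
\begin{equation}\label{loss}
\nu'\in L^2_\loc,\qquad W'+2iW\cT\nu'\in L^2_\loc .
\end{equation}
In the variable $\log\xi$, the operator $\cT$ on $\cH$ is a Fourier multiplier with symbol
\[
\int_0^1\frac{1-\lambda^{\frac12+ik}}{1-\lambda}\,d\lambda=\log(2+|k|)+O(1).
\]
Its kernel is smooth off the diagonal. The spaces $\log^s(2+|D|)L^2$ are interpolation spaces between $L^2$ and $H^{-\delta}$, for any $\delta>0$. So they are locally invariant under smooth changes of variable and under multiplication by H\"older functions. Hence \eqref{loss} gives $W\in\mathcal W_1$.

Choose a small real $Z_0\in H^1$, compactly supported in $(0,\infty)$, positive on $[1,4]$ and smooth outside $[2,3]$, such that $\log^\delta(2+|D|)(Z_0^2)'\notin L^2$ for every $\delta>0$. If $\nu=\mu Z_0^2$, then near $[2,3]$ the distribution $\cT\nu'$ is not in $\log^s(2+|D|)L^2$ for any $s<1$. By \eqref{loss}, a profile with $|W|=|Z_0|$ cannot lie in $\mathcal W_s$ for any $s<1$. Theorem \ref{AC}, applied to the even extension of $Z_0$, provides such a profile. On the other hand $Z_0\in\mathcal W_0$, so $Z_0$ itself is not a profile. \qed

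\appendix
\section{Perturbations of order below $\frac72$}

We prove Proposition \ref{sharp}. Put $b_*=\frac72-p$, and apply Theorem \ref{main} with some $b\in(b_*,\frac12)$. With $q(t,y)=t^{\frac13}u(t,t^{\frac13}y)$ we have
\[
\rr(t,\xi)=i(p-3)\,t^{\frac{1-p}3}e^{-it\xi^3/3}\,\widehat{|q(t)|^p}(t^{\frac13}\xi).
\]
Let $\rr_0$ be the same expression with $\epsilon\Ai$ in place of $q$. We know that $q(t)\to Q(\cdot\,;Z(0))$ and that $Z(0)=\epsilon+O(\epsilon^3)$. Dominated convergence in the dyadic sum behind \eqref{src} therefore gives
\[
\limsup_{t\to\infty}\big\||q(t)|^p-\epsilon^p|\Ai|^p\big\|_{H^{1/2}}=o(\epsilon^p)\qquad\text{as }\epsilon\to0 .
\]
The logarithm in \eqref{Mb} is absorbed because $b<\frac12$. So by Theorem \ref{linthm}, for large $t$ and $\beta\in\{0,b\}$,
\[
\|\cU_0(\infty,t)\cM_t^{-1}\rr(t)-\rr_0(t)\|_{\cH_\beta}\le o(\epsilon^p)\,t^{-1+\frac{b_*-\beta}3}.
\]
On a block $J_N$ with $N$ small, we use $\beta=0$ for $t<N^{-3}$ and $\beta=b$ for $t>N^{-3}$. Bounded times, and the first term of \eqref{hinf}, contribute an element of $\cH$. Hence
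\[
\Big\|h_\infty-\int_0^\infty\rr_0\,dt\Big\|_{L^2(J_N)}\le o(\epsilon^p)N^{-b_*}+O_\epsilon(1).
\]
A change of variable gives
\[
\int_0^\infty\rr_0\,dt=3i(p-3)\epsilon^pC_p\,\xi^{p-4},\qquad C_p=\int_0^\infty\lambda^{3-p}e^{-i\lambda^3/3}\,\widehat{|\Ai|^p}(\lambda)\,d\lambda .
\]
If $C_p\ne0$ and $\epsilon$ is small, then $\|h_\infty\|_{L^2(J_N)}\gtrsim\epsilon^pN^{-b_*}$ for all small $N$. So $h_\infty\notin\cY_{b_*}$. If $Z'$ were in $\cY_{b_*}$, then so would be $\nu'=2\mu\Re(\bar ZZ')$, and by \eqref{Zprime} also $h_\infty$. Therefore $\cS(u_0)\notin X_{b_*}$.

It remains to locate the zeros of $C_p$. The function $|\Ai|^p$ lies in $H^{\frac12}$ and in $L^s$ for $s>4/\Re p$. So the integral converges absolutely and is analytic for $3<\Re p<4$. For $\lambda>0$, the Fourier transform of $\Ai^2$ is $(4\pi\lambda)^{-\frac12}e^{i(\lambda^3/12+\pi/4)}$. By Parseval's identity, $\Re(e^{-i\pi/4}C_{7/2})$ is a positive multiple of
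\[
\int|\Ai(y)|^{\frac72}\Ai(4^{-\frac13}y)^2\,dy>0 .
\]
Hence the zeros of $C_p$ have no accumulation point in $(3,\frac72]$. \qed

\end{document}
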